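# Exponential relaxation and finite-time collapse of Cooper-Shepard-Sodano compactons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations indicate that the compactons of the Cooper-Shepard-Sodano (CSS) equation with $(p,l)=(1,3),(2,4),(2,3)$ are stable. We prove a stronger statement for all $0<p\le2$ and $2<l<p+6$, in a class of nonnegative weak solutions that we construct. After any small finite-energy perturbation whose support is bounded on the right, the solution converges exponentially fast, in the local energy norm, to a nearby compacton. The range is sharp. At $l=p+6$ every such perturbation of negative energy blows up in finite time, and for $l>p+6$ the compacton is unstable. The main tool is a weighted energy that remains dissipative at the edges of the compacton, where the dispersion vanishes.

## I. INTRODUCTION

Rosenau and Hyman [1] discovered that Korteweg-de Vries (KdV) equations with nonlinear dispersion carry solitary waves of compact support. Their equations have in general no conserved energy, and Cooper, Shepard and Sodano [2] introduced a Hamiltonian family with the same kind of waves. After a rescaling of $x$ and $t$ it reads

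$$u_t+\mu_x=0,\qquad \mu=u^{p/2}r_x+u^{l-1},\qquad r=u^{p/2}u_x .\tag{1.1}$$

Throughout, $0<p\le2$, $l>2$ and $u\ge0$. We put

$$F=u^l/l,\qquad U=u^2/2-F,\qquad \mathcal E=r^2/2-F,\qquad \nu=2+p/2 .$$

The momentum and the Hamiltonian are $P=\frac12\int u^2$ and $H=\int\mathcal E$. The energy space $\mathcal X$ consists of the nonnegative $u\in L^2$ with $u^{1+p/2}\in H^1$. Its distance is $d(u,v)^2=\|u-v\|^2+\|r_u-r_v\|^2$, where $\|\cdot\|$ is the $L^2$ norm. Convergence in $d$ implies uniform convergence, and on any half-line $J$,

$$\sup_J u^\nu\le\nu\|u\|_{L^2(J)}\|r\|_{L^2(J)} .\tag{1.2}$$

The compacton $Q$ of unit speed is even, is positive exactly on an interval $(-R,R)$, and satisfies $r_Q^2=2U(Q)$. It is Lipschitz, and $Q^{p/2}$ is comparable to the distance from the edges $\pm R$. The compacton of speed $c$ is

$$Q_c(x)=c^{1/(l-2)}Q(x/\lambda),\qquad \lambda=c^{(p+2-l)/(2(l-2))}.$$

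With $\Lambda Q=\partial_cQ_c|_{c=1}$, we have

$$\sigma:=\langle\Lambda Q,Q\rangle=\frac{p+6-l}{2(l-2)}\,P(Q).\tag{1.3}$$

Dey and Khare [3] examined the stability of these waves by Lyapunov and scaling arguments. Mihaila, Cardenas, Cooper and Saxena [4] discussed the scaling condition $2<l<p+6$ and found three compactons to be numerically stable. For $p=2$, Germain, Harrop-Griffiths and Marzuola [5] proved that compactons minimize $H$ at fixed $P$ when $l<8$. Hakkaev, Ramadan and Stefanov [6] proved, also for $p=2$, that spectral stability holds exactly when $l\le8$. These works do not construct the nonlinear flow near a compacton. The local theory of Ref. [7] excludes compactons, and asks whether finite-energy solutions exist near them.

Here we determine what such solutions do. Below the threshold $l=p+6$, a perturbed compacton sheds the perturbation through its trailing edge and relaxes exponentially. At the threshold, negative energy forces collapse in finite time. In particular, the spectrally stable compacton with $(p,l)=(2,8)$ is destroyed by arbitrarily small perturbations.

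Several ideas come from the theory of generalized KdV solitons. We use Kato's smoothing effect [8], exponential weights as in Pego and Weinstein [9], the rigidity strategy of Martel and Merle [10], and Martel's multiplier $Q'/Q$ [11]. The collapse argument adapts the virial functional of Refs. [12,13]. Those arguments need uniform dispersion. The new ingredient is Eq. (3.9) below. It shows that Bogomolny's completed square [14], suitably weighted, is dissipated across a degenerate edge.

Section II constructs the solutions, and Sec. III develops the estimates. The main theorem is stated and proved in Sec. IV. Section V contains our conclusions.

## II. ADMISSIBLE SOLUTIONS

Quotients by $u$ are taken to be zero on the vacuum set $\{u=0\}$. An *admissible solution* on $[0,T)$ is a nonnegative $u\in C([0,T);L^2)$, bounded in $\mathcal X$ on compact time intervals, together with a flux $\mu$ given by Eq. (1.1) on $\{u>0\}$, with three properties.

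**(a)** For $t<T$,
$$\sup_\xi\int_0^t\!\!\int_\xi^{\xi+1}\Bigl[\mu^2+\frac{|r|^3}{u}+(2-p)\frac{r^4}{u^2}\Bigr]<\infty .$$

**(b)** In the sense of distributions,
$$\frac{d}{dt}\int B=\int\bigl(B_t+\mu\,\partial_x[B_u]\bigr),\tag{2.1}$$
$$(u^2/2)_t+(u\mu-r^2/2-F)_x=0 .\tag{2.2}$$
Here $B(t,x,u)$ is compactly supported in $x$, and $B_t,B_u,B_{ux},u^{-p/2}B_{uu}$ are continuous up to $u=0$. The choice $B=\phi(x)u$ gives $u_t+\mu_x=0$.

**(c)** We have $H(u(t))\le H(u(0))$, and
$$\frac{d}{dt}\int\chi\mathcal E+\int(\chi_x\mathcal F_1+\chi_{xx}\mathcal F_2)\le\int\chi_t\mathcal E .\tag{2.3}$$
Here $\chi$ is smooth and nondecreasing in $x$, zero for $x\ll0$ and independent of $x$ for $x\gg0$. The inequality is integrated from $t_1=0$, or from almost any $t_1$, to any later time. On $\{u>0\}$,
$$\mathcal F_1=\tfrac32\mu^2-F'\mu+\tfrac p2\frac{F'r^2}{u}+\tfrac{p(2-p)}{12}\frac{r^4}{u^2},\qquad \mathcal F_2=u^{p/2}\Bigl(r\mu-\tfrac p6\frac{r^3}{u}\Bigr).$$
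On the vacuum set, $\mathcal F_1=\frac38\mu^2$ and $\mathcal F_2=0$.

Smooth positive solutions satisfy Eq. (2.3) with equality, because on $\{u>0\}$

$$\chi_x\mathcal F_1+\chi_{xx}\mathcal F_2=\tfrac12\chi_x\mu^2+\mu(\chi_xu^{p/2}r)_x-\tfrac p6(\chi_xu^{p/2-1}r^3)_x .\tag{2.4}$$

As in thin-film theory [15], the formula for the flux is imposed only on the positivity set. Equation (2.2), which is $u$ times the CSS equation, holds on the whole line and does not involve the vacuum flux.

We note three consequences of the definition.

- $P$ is conserved. Indeed, a cutoff of width $\varrho$ in Eq. (2.2) produces an error $O(\varrho^{-1/2})$.
- If $u$ vanishes on a right half-line during a time interval, so does $\mu$, by Eq. (2.3).
- Let $j\in\{0,1,2\}$, and let $A(x,u)$ be compactly supported in $x$ with $|A|+|A_x|+|uA_u|\le Cu^{\nu-j}$. Then for almost every $t$,
$$\int_{u>0}\partial_x[Ar^j]\,dx=0 .\tag{2.5}$$
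The integrand is integrable by (a), and cutting off at $u\sim\varepsilon$ costs at most $C\int_{\varepsilon<u<2\varepsilon}u^{1-j}|r|^{j+1}\to0$.

**Theorem 1.** *Every $u_0\in\mathcal X$ gives rise to an admissible solution on an interval $[0,T)$, where either $T=\infty$ or $\limsup_{t\to T}\|u\|_\infty=\infty$. If $l<p+6$, then $T=\infty$.*

*Proof. Step 1: regularization.* Modify $F$ above a level $M>\|u_0\|_\infty$ so that $F''$ is bounded. For $\delta>0$ put

$$F_\delta=F((u-\delta)_+),\qquad \Pi=\delta^2(\delta/u-1)_+^6,\qquad \pi=-\Pi'(u)\ge0 .$$

Then $6\Pi\le u\pi$ and $2\pi\le u\Pi''$. We solve

$$u_t+\mu_x+\varepsilon\mu_{xx}=0,\qquad \mu=\mu_1+\pi,\qquad \mu_1=u^{p/2}r_x+F_\delta',$$

with datum $\max(u_0,\delta)$. The energy density is $\mathcal E_\delta=r^2/2-F_\delta+\Pi$.

Let $\mathcal J$ be a sharp Fourier cutoff, applied to the equation and to $u-\delta$. The resulting ordinary differential equation satisfies

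$$\frac{d}{dt}\int\mathcal E_\delta=-\varepsilon\|\mathcal J\mu_x\|^2,\qquad \frac12\frac{d}{dt}\|u-\delta\|^2=\varepsilon\langle u_x,\mathcal J\mu_x\rangle .$$

The quantity $\int\mathcal E_\delta+C\|u-\delta\|^2$ controls $\int[r^2+\Pi+(u-\delta)^2]$. It therefore bounds $u$ from above. It also bounds $u$ away from zero, since $\int_0u^{p/2}\sqrt\Pi\,du=\infty$. For $\varepsilon$ small depending on $\delta$, this quantity changes upward by at most $o(1)$ on $[0,1/\delta]$.

Now pair $\mathcal J\mu_x$ with $u_{xxx}$. Since $\|u_x\|\le C_\delta$, interpolation gives $\|u_xu_{xx}\|+\|u_x^3\|\le C_\delta(1+\|u_{xxx}\|^{3/4})$. Hence $\iint u_{xxx}^2\le C_\delta/\varepsilon$. Removing $\mathcal J$ by the Aubin-Lions lemma, we obtain a positive solution with $u-\delta\in L^\infty H^1\cap L^2H^3$ and $u_t\in L^2H^{-1}$.

*Step 2: smoothing.* This regularity justifies the local balance laws. The energy balance contains the favorable term $-\varepsilon\int\chi\mu_x^2$. All other terms containing $\varepsilon$, in all the laws, are at most $C_\delta\,\varepsilon\int(1+\|u_{xxx}\|^{3/2})dt\le C_\delta\varepsilon^{1/4}$. We choose $\varepsilon=\varepsilon(\delta)$ so that they are $o(1)$ as $\delta\to0$.

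Let $\mathcal F_i^\delta$ be $\mathcal F_i$ with $\mu_1,F_\delta$ in place of $\mu,F$. The flux in the energy balance is $\frac12\chi_x\mu^2+\mu(\chi_xu^{p/2}r)_x$. After integration by parts, the terms in it that contain $\pi$ are

$$\chi_x\bigl[\tfrac12\pi^2+(2\Pi''-\tfrac p2\pi/u)r^2\bigr]-\chi_{xx}u^{p/2}r\pi .$$

The coefficient of $r^2$ is nonnegative, so Eq. (2.4) gives

$$\frac{d}{dt}\int\chi\mathcal E_\delta+\int\chi_x(\mathcal F_1^\delta+\tfrac12\pi^2)+\int\chi_{xx}(\mathcal F_2^\delta-u^{p/2}r\pi)\le\int\chi_t\mathcal E_\delta+o(1).\tag{2.6}$$

Integrating $(\chi_xu^{p/2}r|r|)_x$ over the line gives

$$\frac p2\int\chi_x\frac{|r|^3}{u}\le2\int\chi_x|r|\,|\mu_1-F_\delta'|+C\int|\chi_{xx}|r^2 .$$

Take $\chi_x=\operatorname{sech}(x-\xi)$. The last two inequalities yield (a), uniformly in $\delta$, with $\mu_1^2+\pi^2$ in place of $\mu^2$.

*Step 3: the limit.* Along a subsequence, $u_\delta\to u$ locally uniformly and $\mu_\delta\rightharpoonup\mu$ in $L^2_{\rm loc}$. On compact subsets of $\{u>0\}$, $\pi$ eventually vanishes and $r_\delta$ is bounded in $L^\infty L^2\cap L^2H^1\subset L^6$. Interpolation then gives $r_\delta\to r$ in $L^3$ there. On $\{u_\delta\le\eta\}$ we have locally

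$$\iint|r_\delta|^3\le C\eta,\qquad \iint u_\delta^{p/2-1}|r_\delta|^3\le C\eta^{p/2}.$$

Hence $r_\delta$ converges in $L^3_{\rm loc}$, and the cubic part of $\mathcal F_2^\delta$ converges in $L^1_{\rm loc}$. Moreover $\Pi$ and $u_\delta^{p/2}\pi$ tend to zero in $L^2_{\rm loc}$. This proves (a) and (b).

Since $P$ is conserved in the limit, $u_\delta-\delta\to u$ in $L^2(\mathbb R)$ at every time, and $u\in C_tL^2$. The global energy inequality follows by lower semicontinuity.

No energy is stored near $+\infty$. To see this, use Eq. (2.6) with $\chi(-\infty)=0$ and $\chi_x=\varrho^{-1}\operatorname{sech}(x/\varrho-\varrho)$. The flux terms are bounded below by $-C/\varrho$, so $\limsup_\delta\int\chi(r_\delta^2+\Pi)\to0$ as $\varrho\to\infty$. Thus $\int\chi\mathcal E_\delta$ converges at almost every time for the weights in (c). Equation (2.3) now follows by lower semicontinuity. On the vacuum set we use $\frac32\mu_1^2+\frac12\pi^2\ge\frac38(\mu_1+\pi)^2$.

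*Step 4: continuation.* If $\|u\|_\infty$ reaches $M$, restart at that time with $M+1$. Concatenation preserves (a)–(c). By Eq. (1.2), $\int F\le C\|r\|^{(l-2)/\nu}$. For $l<p+6$ the exponent is less than 2, so $P$ and $H$ bound the solution. ∎

## III. ANALYTICAL APPROACH

### A. Completing the square

Let $\Gamma_0$ be smooth and positive on $(0,\infty)$, and equal to $\sqrt{2U(u)}$ for $u\le Q(0)/2$. The function $\varsigma(y)=r_Q/\Gamma_0(Q)$ equals $+1$ near $y=-R$ and $-1$ near $y=R$. We extend it by these constants. Define

$$\Gamma(y,u)=\varsigma(y)\Gamma_0(u),\qquad G(y,u)=\int_0^uv^{p/2}\Gamma(y,v)\,dv,$$
$$\mathcal U(y,u)=U-\tfrac12\Gamma^2-G_y,\qquad k=\mathcal U_u .$$

We measure the deviation from the compacton by

$$\epsilon=u-Q,\qquad z=r-\Gamma(y,u)=r-r_Q+O(\epsilon),\qquad w=\mu-u .$$

Direct calculation gives

$$\mathcal E+u^2/2=\tfrac12z^2+\mathcal U+\partial_y[G],\qquad u^{p/2}z_y=w-\Gamma_uz+k ,\tag{3.1}$$

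the second identity holding on $\{u>0\}$. In particular $k(y,Q)=0$.

Fix a small $u_1>0$, depending only on $p$ and $l$. Let $I=\{Q\ge u_1\}$ and $I_0=\{Q\ge2u_1\}$, and write $\|\cdot\|_I$ for the $L^2(I)$ norm. We always assume $\|\epsilon\|_\infty\le u_1/2$. Outside $I_0$ we then have $u\le3u_1$ and $\mathcal U=k=0$. On $I_0$ we have $k=O(\epsilon)$.

**Lemma 1.** *Let $\omega=1$, or let $\omega=e^y$ with the support of $u$ bounded on the right. Then*
$$\int\omega\epsilon^2\le C\int\omega z^2+C\|\epsilon\|_I^2 .$$

*Proof.* Work to the left of $I_0$, where $\Gamma=u\theta(u)$ with $\theta=(1-2u^{l-2}/l)^{1/2}$. Put $\Phi=\int_Q^uv^{p/2}(v-Q)\,dv$, so that $0\le\Phi\le(3u_1)^{p/2}\epsilon^2$. Then

$$z\epsilon=\Phi_y+Q'\int_Q^uv^{p/2}dv-\theta(u)u\epsilon .$$

On the support of $Q$ we have $Q'=\theta(Q)Q^{1-p/2}$. Since $p\le2$, for either sign of $\epsilon$,

$$Q^{1-p/2}\int_Q^uv^{p/2}dv\le\int_Q^uv\,dv=u\epsilon-\tfrac12\epsilon^2 .$$

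Also $u|\theta(u)-\theta(Q)|\le Cu_1^{l-2}|\epsilon|$. Hence $z\epsilon\le\Phi_y-\epsilon^2/3$, and this is immediate where $Q=0$. Multiply by $\omega$ and by a cutoff whose derivative is supported in $I\setminus I_0$, and integrate. The right side follows by reflection. ∎

### B. The linearized problem

Let $L$ be the linearization of $u-\mu$ at $Q$ on $(-R,R)$. It has the form $L=-\partial_yQ^p\partial_y+V$ with $V$ bounded. Its form $\mathfrak q$ is continuous on

$$X=\{\epsilon:\ \epsilon,\ Q^{p/2}\epsilon'\in L^2(-R,R)\}.$$

There are cutoffs $\zeta_n\to1$ with $Q^{p/2}\zeta_n'$ and $Q^p\zeta_n''$ uniformly bounded and supported ever closer to the edges. Hence $C_c^\infty(-R,R)$ is dense in $X$, and $\langle L\epsilon,f\rangle=\mathfrak q(\epsilon,f)$ whenever $\epsilon,f\in X$ and $L\epsilon\in L^2$.

Both $Q'$ and $\Lambda Q$ belong to $X$, with $LQ'=0$ and $L\Lambda Q=-Q$. The kernel of $L$ in $X$ is spanned by $Q'$, because the second solution grows like $1/Q$ at the edges.

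Fix $Z_1$ odd and $Z_2$ even, smooth and supported in $I$, with $\langle Z_1,Q'\rangle=\langle Z_2,\Lambda Q\rangle=1$. Write $\beta=\langle\epsilon,Q\rangle$ and $S=H+P$.

**Lemma 2.** *Let $l\le p+6$ and let $\|\epsilon\|_\infty$ be small. Assume $\epsilon\perp Z_1$, and also $\epsilon\perp Z_2$ if $l=p+6$. Then*
$$d(u,Q)^2\le C\,[S(u)-S(Q)+C\beta^2].$$

*Proof.* By Eq. (3.1),

$$S(u)-S(Q)=\int\bigl[\tfrac12z^2+\mathcal U(y,u)-\mathcal U(y,Q)\bigr].\tag{3.2}$$

Taking second variations, $\mathfrak q(f)=\int[(Q^{p/2}f)'-\Gamma_uf]^2+\int k_uf^2$, with the coefficients evaluated at $Q$.

Suppose the lemma fails along a sequence with $\|\epsilon\|_\infty\to0$. A subsequence of $\epsilon/d(u,Q)$ converges, weakly on $(-R,R)$ and strongly on $I$, to some $f\in X$. This limit satisfies the orthogonality conditions, $\langle f,Q\rangle=0$ and $\mathfrak q(f)\le0$.

Choose $\gamma$ so that $g=f-\gamma\Lambda Q$ vanishes at $y=0$. Then $\mathfrak q(g)=\mathfrak q(f)-\gamma^2\sigma$. On each half of the interval $Q'$ has no zero, and the ground-state substitution gives

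$$\mathfrak q(g)\ge\int Q^pQ'^2\bigl[(g/Q')'\bigr]^2 .$$

Since $\sigma\ge0$, it follows that $\gamma\sigma=0$ and $g\in\operatorname{span}(Q',|Q'|)$. The condition $\langle g,Q\rangle=0$ removes $|Q'|$, and orthogonality then gives $f=0$. By Eq. (3.2), $\|z\|=o(d(u,Q))$, which contradicts Lemma 1. ∎

**Lemma 3.** *Let $\epsilon\in L^\infty(\mathbb R;X)$ be orthogonal to $Z_1,Z_2$. Let $w=-L\epsilon$ satisfy $\sup_s\int_s^{s+1}\|w\|^2<\infty$. Extend both by zero to $y>R$, and suppose that for some bounded $a(s),b(s)$,*
$$\epsilon_s+w_y=aQ'-b\Lambda Q\quad\text{on }\mathbb R\times(-R,\infty).\tag{3.3}$$
*Then $\beta_s=-\sigma b$. If $\sigma\ne0$, or if $\beta(0)=0$, then $\epsilon=0$.*

*Proof.* After mollifying in $s$, all $s$-derivatives of $\epsilon$ and $w_y$ are bounded in $X$, and $w(R)=0$. We have $\langle w,Q'\rangle=0$ and $\langle w,\Lambda Q\rangle=\beta$. Therefore

$$\beta_s=-\sigma b,\qquad \frac{d}{ds}\mathfrak q(\epsilon)=-w(-R)^2+2b\beta .$$

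Put $E=\mathfrak q(\epsilon)+\beta^2/\sigma$, omitting the last term when $\sigma=0$ (in which case $\beta\equiv0$). Then $E_s=-w(-R)^2$.

*Case 1: $w(-R)\equiv0$.* Let $\varphi=-Q'/Q$ and $J=\int\varphi w^2$. Hardy's inequality gives $\varphi w\in X$. Since $w_s=Lw_y-bQ$ and $\langle\varphi w,Q\rangle=0$, we have $J_s=2\mathfrak q(\varphi w,w_y)$.

For compactly supported $w$, this is the form of the second-order symmetric operator $\varphi L\partial_y-\partial_yL\varphi$, which annihilates $Q$. The coefficient of $-w_y^2$ in the form is

$$\varpi=3Q^p\varphi'+(Q^p)'\varphi=\frac{3(l-2)}{l}Q^{l-2}+\frac p2Q^{p-2}Q'^2>0 .$$

The ground-state substitution gives

$$J_s=-\int\varpi\,(w_y+\varphi w)^2 .\tag{3.4}$$

This extends to our $w$, by approximating $w_y$ in $X$ with compactly supported functions of zero mean.

Since $J$ is bounded, the right side of Eq. (3.4) tends to zero along sequences $s\to\pm\infty$. Along subsequences, $w$ converges weakly in $H_0^1$ to a multiple of $Q$. Then $J\to0$, because $\varphi Q^2$ is odd. Monotonicity gives $J\equiv0$, so $w$ is a multiple of $Q$ at all times. Thus $\epsilon\in\operatorname{span}(Q',\Lambda Q)$, and orthogonality gives $\epsilon=0$.

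*Case 2: the general case.* Since $E$ is bounded, $w(-R)\in L^2(\mathbb R)$. Limits of time translates as $s\to\pm\infty$ therefore fall under Case 1 and vanish. The convergence of $w$ is strong and $\mathfrak q(\epsilon)=-\langle w,\epsilon\rangle$, so $E\to0$ at both ends. Hence $E\equiv0$, and Case 1 applies. ∎

### C. Modulation and the leading edge

Near the family of compactons, the implicit function theorem provides $c(t)$ and $x_0(t)$ such that the rescaled profile

$$c^{-1/(l-2)}u(t,x_0+\lambda y)=Q(y)+\epsilon(s,y),\qquad ds/dt=c/\lambda,$$

satisfies $\epsilon\perp Z_1,Z_2$. When the variables are $(s,y)$, the letters $u,r,\mu$ denote rescaled fields. They obey

$$u_s+w_y=au_y-b\Lambda u,\qquad a=\dot x_0/c-1,\qquad b=c_s/c,\tag{3.5}$$

where $\Lambda=\frac1{l-2}+\frac{l-2-p}{2(l-2)}y\partial_y$. For $Z\in C_c^\infty(-R,R)$ and $\|\epsilon\|_\infty$ small depending on $Z$, Taylor expansion gives

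$$\langle w,Z\rangle=-\langle\epsilon,LZ\rangle+O_Z\Bigl(\int_{\operatorname{supp}Z}(z^2+\epsilon^2)\Bigr).\tag{3.6}$$

Testing Eq. (3.5) with $Z_1,Z_2$ shows that the parameters are locally Lipschitz, with

$$|a|+|b|\le C(\|\epsilon\|_I+\|z\|_I^2).\tag{3.7}$$

We call a global solution *$\eta$-trapped* if its rescaled profile satisfies $d(u,Q)\le\eta$ at all times and $\inf c>0$. In the cases considered below, $s$ then ranges over $[0,\infty)$.

**Lemma 4.** *For each $\tau\in(0,1]$ there is $\eta>0$ with the following property. If an $\eta$-trapped solution initially vanishes on a right half-line, then $u=\mu=0$ on $y>R+2\tau$ for all large $s$.*

*Proof.* We use Stampacchia's iteration, as is customary for thin films [16]. Normalize a given instant to $t=0$, $c=1$, $x_0=0$. For $0\le t\le\tau$, the leading edge of the compacton is at $R+t+O(\eta\tau)$.

Suppose $u(0)=0$ for $x>R+g$, where $g\ge3\tau/4$. For $\xi\ge R+g$ put

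$$m(\xi)=\sup_{t\le\tau}\int_{x>\xi+t/2}u^2\le C\eta^2 .$$

By Eq. (1.2), $u^p\le Cm(\xi)^{p/(p+4)}$ in this region. Let $\phi(x-t/2)$ increase from 0 to 1 on $[\xi,\xi+\ell]$. Equations (2.2) and (2.5) give

$$\frac{d}{dt}\int\phi\frac{u^2}{2}=\int\phi'\Bigl[-\frac{u^2}{4}+(l-1)F-\frac{p+3}{2}r^2\Bigr]+\int\phi'''\frac{u^{p+2}}{p+2}.\tag{3.8}$$

The bracket is nonpositive, so $m(\xi+\ell)\le C\ell^{-3}m(\xi)^{1+p/(p+4)}$. Iterating with $\ell_j=2^{-j}\tau/8$, $j\ge1$, gives $m(R+g+\tau/8)=0$ when $\eta$ is small.

Thus the gap between the edge of the compacton and the end of the support is at most $g+\tau/4$ during this step, and at most $g-\tau/4$ at its end. In the original units, a gap exceeding $3\tau\lambda/4$ shrinks at an average rate of at least $\inf c/4$. It therefore falls below $3\tau\lambda/4$ after finitely many steps. Since $\lambda$ changes by a factor $1+O(\eta)$ per step, the gap stays below $2\tau\lambda$ afterwards. ∎

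### D. Dissipation at the edges

Assume now that $u=\mu=0$ for $y>R+1$. Put

$$\mathcal N=n^2=\int e^y(z^2+\epsilon^2),\qquad \mathcal V=\int e^y\bigl(\mathcal E+u^2/2+G\bigr)-\text{const},$$

with the constant chosen so that $\mathcal V(Q)=0$. By Eq. (3.1),

$$\mathcal V=\int e^y\bigl[\tfrac12z^2+\mathcal U(y,u)-\mathcal U(y,Q)\bigr]=\tfrac12\int e^yz^2+O(\|\epsilon\|_I^2).$$

**Lemma 5.** *There is $\kappa>0$ such that, for $d(u,Q)\le\eta$ with $\eta$ small,*
$$\mathcal V_s+\kappa\Bigl(\mathcal N+\int e^yw^2\Bigr)\le C\|\epsilon\|_I^2 ,$$
*in the integrated sense of (c).*

*Proof.* The weight $e^y$ can be truncated on the right, and on the left by (a). Lipschitz parameters are allowed in (b) and (c) by approximation. The derivative of $\mathcal V$ is the sum of its derivative in a frame of fixed scale and speed, which we normalize to $y=x-t$, and a term linear in $a,b$.

*The fixed frame.* Add Eqs. (2.1)–(2.3), with $B=e^yG$, and use Eq. (2.4). We obtain

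$$-\dot{\mathcal V}\ge\int_{u>0}e^y\mathcal L+\tfrac38\int_{u=0}e^yw^2,$$
$$e^y\mathcal L=\tfrac12e^yw^2+w(e^yu^{p/2}z)_y-\tfrac p6(e^yu^{p/2-1}z^3)_y-(e^yhu^{p/2}z^2)_y .$$

Here we have added or discarded only derivatives of the type (2.5). These include the last term, and the difference produced by replacing $r^3$ with $z^3$. The function $h(y,u)$ is

$$h=u^{-p/2}\int_0^uv^{p/2-1}g(y,v)\,dv,\qquad g=\tfrac p2\Gamma_u+\tfrac{p(2-p)}{12}\frac\Gamma u-\tfrac p6u^{p/2}.$$

It is bounded and satisfies $uh_u+\frac p2h=g$.

Expand $\mathcal L$ using Eq. (3.1), $r=z+\Gamma$ and $(u^{p/2})_y=\frac p2r/u$. The terms $wz^2/u$ cancel between the second and third summands. The terms $gz^3/u$ cancel between the third and fourth. What remains is

$$\boxed{\ \mathcal L=\tfrac32w^2+A_1wz+A_2z^2+\tfrac{p(2-p)}{12}\frac{z^4}{u^2}+k\Bigl(w-2hz-\tfrac p2\frac{z^2}{u}\Bigr)\ }\tag{3.9}$$

with bounded coefficients

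$$A_1=\tfrac p2\frac\Gamma u-\Gamma_u-2h+u^{p/2},\qquad A_2=2h\Gamma_u-g\frac\Gamma u-(h+h_y)u^{p/2}.$$

Outside $I_0$ we have $k=0$ and $\varsigma=\pm1$. As $u\to0$ there, $\Gamma/u$ and $\Gamma_u$ tend to $\pm1$, and $h\to\pm(8-p)/6$. Hence

$$A_1\to\mp\frac{22-5p}{6},\qquad A_2\to\frac{(8-p)(4-p)}{12},\qquad 6A_2-A_1^2\to\frac{92+4p-7p^2}{36}>0 .$$

The quartic term is nonnegative because $p\le2$. Thus, for small $u_1$, we have $\mathcal L\ge\kappa(w^2+z^2)$ pointwise outside $I_0$.

On $I_0$ we have $\mathcal L\ge w^2-C(z^2+\epsilon^2)$. On $I$, the function $D=(u^{1+p/2}-Q^{1+p/2})/(1+p/2)$ satisfies

$$D=O(\epsilon),\qquad D_y=z+O(\epsilon),\qquad D_{yy}=O(|w|+|\epsilon|).$$

Interpolation gives $\|z\|_I^2\le\vartheta\|w\|_I^2+C_\vartheta\|\epsilon\|_I^2$ for any $\vartheta>0$. Together with Lemma 1, this proves the inequality in the fixed frame.

*The modulation terms.* Differentiate $\int e^y(\frac12z^2+\mathcal U)$ with respect to a translation or a scaling of the profile. After a change of variables, the derivatives fall only on explicit coefficients and amplitude factors. The result vanishes at $u=Q$, because $\mathcal V$ is of second order along the family of compactons. It is therefore bounded by

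$$Cn+C\int e^y(1+|y|)(z^2+\epsilon^2)\le Cn .$$

The last step uses the Cauchy-Schwarz inequality, $d(u,Q)\le\eta$, and the boundedness of $e^y(1+|y|)^2$ on $y\le R+1$. By Eq. (3.7), the modulation terms are at most $Cn(\|\epsilon\|_I+\mathcal N)$, and can be absorbed. ∎

Gronwall's inequality and Lemma 1 now give, for almost every $s_1$ and all $s>s_1$,

$$\mathcal N(s)\le Ce^{-\kappa(s-s_1)}\mathcal N(s_1)+C\sup_{[s_1,s]}\|\epsilon\|_I^2,\qquad \int_{s-1}^s\!\int e^yw^2\le C\sup_{[s-2,s]}\mathcal N ,\tag{3.10}$$

after decreasing $\kappa$ if necessary.

**Lemma 6.** *There are $\eta,\tau>0$, $T_0\ge2$ and $C_0\ge0$, with $C_0=0$ if $l\ne p+6$, such that the following holds. If $d(u,Q)\le\eta$ and $u=0$ for $y>R+\tau$ throughout $[s-T_0,s+T_0]$, then*
$$n(s)\le\tfrac14\sup_{|s'-s|\le T_0}n(s')+C_0|\beta(s)| .\tag{3.11}$$

*Proof.* Otherwise there are counterexamples at $s=0$ with $\eta_j,\tau_j\to0$ and $T_j\to\infty$. Let $M_j\to0$ denote the supremum of $n_j$. Then $n_j(0)>M_j/4$, and in the critical case $\beta_j(0)/M_j\to0$.

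By Eqs. (3.7) and (3.10), a subsequence of $(\epsilon_j,z_j,w_j,a_j,b_j)/M_j$ converges weakly. By Eq. (3.5), $\epsilon_j/M_j$ is weakly equicontinuous in $s$. It is also bounded in $H^1(I)$, so it converges in $L^2(I)$, locally uniformly in $s$.

The limit of $z_j/M_j$ on $(-R,R)$ is $(Q^{p/2}\epsilon)'-\Gamma_u\epsilon$, so $\epsilon\in L^\infty(\mathbb R;X)$. Equation (3.6) gives $w=-L\epsilon$. Equation (3.5) gives Eq. (3.3), and the limits $\epsilon,w$ vanish for $y>R$. Lemma 3 therefore yields $\epsilon=0$. Taking $s_1$ very negative in Eq. (3.10), we find $n_j(0)/M_j\to0$, a contradiction. ∎

## IV. RESULTS AND DISCUSSION

**Theorem 2.** *Let $0<p\le2$ and $l>2$. There are $\delta_0,\gamma>0$, depending only on $p$ and $l$, with the following properties. Let $u_0\in\mathcal X$ vanish on some right half-line and satisfy $d(u_0,Q)\le\delta_0$.*

*(i) If $l<p+6$, every global admissible solution satisfies $\inf_\xi d(u(t),Q(\cdot-\xi))\le C\,d(u_0,Q)$. Moreover, there are $c_+$ near 1 and $x_+\in\mathbb R$ such that, with $Q_+=Q_{c_+}(x-c_+t-x_+)$,*
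$$\int_{x>(c_+-\gamma)t}\bigl(|u-Q_+|^2+|r-r_{Q_+}|^2\bigr)dx\le C_u\,e^{-\gamma t},\tag{4.1}$$
*where $C_u$ may depend on the solution.*

*(ii) If $l=p+6$ and $H(u_0)<0$, no admissible solution is global. In particular, the solution of Theorem 1 has $T<\infty$ and $\limsup_{t\to T}\|u\|_\infty=\infty$.*

*(iii) If $l>p+6$, every global admissible solution that stays within distance $\delta_0$ of the translates of $Q$ satisfies Eq. (4.1). No such solution exists when $P(u_0)=P(Q)$ and $H(u_0)<H(Q)$.*

Other speeds follow by scaling. Part (i) contains the three compactons simulated in Ref. [4]. Data as in (ii) and (iii) exist arbitrarily close to $Q$. For (ii), $H(Q)=0$ and one can take $(1+\vartheta)Q$ with $\vartheta>0$ small. For (iii), take $\varrho^{1/2}Q(\varrho x)$ with $\varrho\ne1$ near 1. Its energy is

$$\varrho^\nu\int r_Q^2/2-\varrho^{(l-2)/2}\int F(Q),$$

which has a strict maximum at $\varrho=1$ when $l>p+6$.

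### A. Relaxation below the threshold

Put $d_0=d(u_0,Q)$. As long as $u(t)$ is near a translate of $Q$ in $L^2\cap L^\infty$, choose the translation so that $\epsilon\perp Z_1$. By (c) and Eq. (3.2),

$$S(u(t))-S(Q)\le S(u_0)-S(Q)\le Cd_0^2 .$$

Conservation of $P$ gives $|\beta|\le Cd_0+\|\epsilon\|^2$. Lemma 2 then yields $d(u,Q)\le Cd_0$. Since $u$ is continuous in time with values in $L^2\cap L^\infty$, this bound persists for all $t$.

The solution is therefore $Cd_0$-trapped, with $c$ near 1. By Lemma 4, Lemma 6 applies at all large times. It gives

$$\sup_{s'\ge s+T_0}n(s')\le\tfrac14\sup_{s'\ge s}n(s').$$

Hence $n$ decays exponentially, at a rate depending only on $p$ and $l$. By Eq. (3.7), so do $a$ and $b$. Thus $c\to c_+$ and $x_0-c_+t\to x_+$ exponentially.

Choose $\gamma$ so that $\mathcal N$ and the squared parameter errors are $O(e^{-3\gamma t})$. In the region of integration in Eq. (4.1), $e^{-y}\le Ce^{2\gamma t}$. This proves (i).

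### B. Collapse at the threshold

Let $l=p+6$. Rescaling now preserves $P$ and divides $H$ by $c$, and $\lambda=c^{-1/\nu}$. Suppose that $u$ is global and $H_0=H(u_0)<0$.

*Step 1: trapping.* For the rescaled profile, $S(u)-S(Q)\le P(u_0)-P(Q)\le Cd_0$ and $|\beta|\le Cd_0+\|\epsilon\|^2$. Lemma 2 and continuity give $d(u,Q)\le C\sqrt{d_0}=:\eta$ for all time. The rescaled energy is $O(\eta)$ and is at most $H_0/c$, so $\inf c>0$. By Lemma 4, after shifting the origin of $s$, Lemmas 5 and 6 apply for all $s\ge0$.

*Step 2: the sign of $\beta$.* Let $\phi$ increase from 0 to 1 on $[-R-2,-R-1]$. By Eq. (3.1) and $S(Q)=P(Q)$,

$$\int\phi\,u^2/2=P(Q)+\beta+O(\mathcal N),\qquad \int\phi\,\mathcal E=-\beta+O(\mathcal N).$$

On the half-line $y<-R-2$, Eq. (1.2) and $l-2=2\nu$ give $\int F\le C\eta^4\int r^2$. The energy there is thus nonnegative, and $\int(1-\phi)\mathcal E\ge-C\mathcal N$. The energy inequality now gives, for a fixed $C_1$,

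$$\bar\beta:=\beta+C_1\mathcal N\ge|H_0|/c>0 .\tag{4.2}$$

The calculation in Eq. (3.8), made in the rescaled frame, shows that $\frac{d}{ds}\int\phi u^2=O(\mathcal N)$. Hence $\beta$ oscillates by at most $C\sup\mathcal N$ on an interval of length $T_0$.

*Step 3: $\bar\beta$ controls the perturbation.* Let $K_j=[jT_0,(j+1)T_0]$ and $n_j=\sup_{K_j}n$. By Lemma 6 and Step 2,

$$n_j\le\tfrac14(n_{j-1}+n_j+n_{j+1})+C\int_{K_j}\bar\beta\,ds+Cn_j^2 .$$

Sum over $j$, and absorb $n_j^2\le C\eta n_j$. Together with Eq. (3.10), this gives

$$\int_0^s\bigl(n+\|w\|_{L^2(-R,R)}\bigr)\le C_2\int_0^s\bar\beta+C_u ,\tag{4.3}$$

where $C_2$ does not depend on $\eta$.

*Step 4: growth of the speed.* Let $\Psi(y)=\int_{-\infty}^y\Lambda Q$. Since $\int\Lambda Q=-(p+4)^{-1}\int Q$,

$$\kappa_0:=\langle\Lambda Q,\Psi\rangle=\tfrac12\Bigl(\int\Lambda Q\Bigr)^2>0 .$$

Test Eq. (3.5) with $\Psi$, which is allowed because $u=\mu=0$ on the right. Using $\sigma=0$ and Eq. (3.7), we get

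$$\frac{d}{ds}\langle\epsilon,\Psi\rangle+\kappa_0\frac{c_s}{c}=\langle w,\Lambda Q\rangle+O(\mathcal N).$$

The cutoffs of Sec. III B satisfy $\zeta_m\Lambda Q\to\Lambda Q$ and $L(\zeta_m\Lambda Q)\to-Q$ in $L^2$. Applying Eq. (3.6) to $Z=\zeta_m\Lambda Q$ shows that for any $\vartheta>0$, and $\eta$ small depending on $\vartheta$,

$$\langle w,\Lambda Q\rangle\ge\beta-\vartheta\bigl(n+\|w\|_{L^2(-R,R)}\bigr)-C_\vartheta\mathcal N .$$

Choose first $\vartheta$ and then $\eta$ small, and integrate. The quantity $\langle\epsilon,\Psi\rangle$ is bounded, so Eqs. (4.2) and (4.3) yield

$$\kappa_0\log c(s)\ge\tfrac12\int_0^s\bar\beta-C_u\ge\tfrac12|H_0|\,Y(s)-C_u,\qquad Y(s)=\int_0^s\frac{ds'}{c}.$$

Since $dt=c^{-1/\nu}dY$, the total elapsed time is at most

$$C_u\int_0^\infty\exp\Bigl(-\frac{|H_0|\,Y}{2\nu\kappa_0}\Bigr)dY<\infty .$$

This contradicts the assumption that $u$ is global, and proves (ii).

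### C. Instability above the threshold

Lemma 6 holds with $C_0=0$ for every $l\ne p+6$. The decay argument of Sec. IV A therefore gives Eq. (4.1) for any global solution that stays near the translates of $Q$.

Behind the region in Eq. (4.1), $u$ is small at large times, so $\mathcal E+u^2/4\ge0$ there. Letting $t\to\infty$, we find

$$P(Q_{c_+})\le P(u_0),\qquad (H+\tfrac12P)(Q_{c_+})\le(H+\tfrac12P)(u_0).$$

Along the family of compactons, $dH=-c\,dP$. Hence $H+\frac12P$ is a decreasing function of $P$ when $c>1/2$. If $P(u_0)=P(Q)$, the two inequalities force $H(u_0)\ge H(Q)$. This proves (iii). ∎

## V. CONCLUSIONS

For all $0<p\le2$, the scaling threshold $l=p+6$ decides the nonlinear stability of CSS compactons. Below it, a small perturbation with support bounded on the right is left behind at an exponential rate, and the compacton retains only a change of speed and position. At the threshold, negative energy produces a singularity in finite time. Above it, the compacton is unstable. The control of the edges rests on the pointwise inequality that follows from Eq. (3.9), so the perturbation needs no smoothness or prescribed vanishing rate there.

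The results hold for every admissible solution, and so do not depend on uniqueness, which we have not proved. These solutions are nonnegative. They may carry a flux through the vacuum behind the compacton, and we do not claim that they conserve $\int u$. The sign-changing ripples and the collisions of comparable compactons reported in Ref. [4] lie outside our analysis, as does the exact rate of collapse.

## References

[1] P. Rosenau and J. M. Hyman, Phys. Rev. Lett. **70**, 564 (1993).

[2] F. Cooper, H. Shepard, and P. Sodano, Phys. Rev. E **48**, 4027 (1993).

[3] B. Dey and A. Khare, "On the stability of the compacton solutions," arXiv:solv-int/9804018.

[4] B. Mihaila, A. Cardenas, F. Cooper, and A. Saxena, "Stability and dynamical properties of Cooper-Shepard-Sodano compactons," arXiv:1009.4493.

[5] P. Germain, B. Harrop-Griffiths, and J. L. Marzuola, Quart. Appl. Math. **78**, 1 (2020).

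[6] S. Hakkaev, A. Ramadan, and A. G. Stefanov, "On the stability of the compacton waves for the degenerate KdV and NLS models," arXiv:2110.03030.

[7] P. Germain, B. Harrop-Griffiths, and J. L. Marzuola, "Existence and uniqueness of solutions for a quasilinear KdV equation with degenerate dispersion," arXiv:1801.00420.

[8] T. Kato, Adv. Math. Suppl. Stud. **8**, 93 (1983).

[9] R. L. Pego and M. I. Weinstein, Commun. Math. Phys. **164**, 305 (1994).

[10] Y. Martel and F. Merle, Arch. Ration. Mech. Anal. **157**, 219 (2001).

[11] Y. Martel, SIAM J. Math. Anal. **38**, 759 (2006).

[12] Y. Martel and F. Merle, J. Amer. Math. Soc. **15**, 617 (2002).

[13] Y. Martel, F. Merle, and P. Raphaël, Acta Math. **212**, 59 (2014).

[14] E. B. Bogomolny, Sov. J. Nucl. Phys. **24**, 449 (1976).

[15] F. Bernis and A. Friedman, J. Differential Equations **83**, 179 (1990).

[16] R. Dal Passo, L. Giacomelli, and G. Grün, Ann. Scuola Norm. Sup. Pisa Cl. Sci. **30**, 437 (2001).
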